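\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\un}{{\bf u}_{\rm n}}
\newcommand{\us}{{\bf u}_{\rm s}}
\newcommand{\sss}{s_{\rm s}}
\newcommand{\mus}{\mu_{\rm s}}
\newcommand{\ri}{{\rm i}}
\newcommand{\Tr}{{\rm Tr}\,}
\begin{document}
\title{Exact constraints on the superfluid entropy\\ and the sixth sound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schaefer and Fliessbach extended the two-fluid model of He~II by a superfluid entropy $\sss$ and predicted a new mode, the sixth sound. We determine all extensions of this kind that conserve energy. In these, $\sss$ depends on the temperature alone. The sign of the sixth sound velocity and a bound on its size follow for every stable flow. We then constrain $\sss$ microscopically. For interacting lattice bosons on a ring, the equilibrium heat current is exponentially small in the circumference, with a decay length independent of the cross section. No decay of correlations is assumed. In the presence of a condensate, the entropy per transported atom therefore tends to zero. A second inequality bounds the heat current of an arbitrary state by its excess free energy, and is applied to metastable currents.
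\end{abstract}

\noindent PACS numbers: 67.25.dg, 67.25.dt, 05.30.Jp

\section{Introduction}

In Landau's hydrodynamics of He~II \cite{la,pu} all entropy moves with the normal fluid. The experiments of Refs.~\cite{gl,si} confirm this to a few percent. Schaefer and Fliessbach \cite{sf} therefore allowed for an entropy $\sss$ per superfluid particle. They found that a temperature pattern in a ring-shaped superleak then drifts when a persistent current flows, and they called this mode sixth sound.

A superfluid entropy has also been considered in extended thermodynamics \cite{sa}, and it has been invoked to explain a heating effect in superleaks \cite{yu}. This raises two questions. Which functions $\sss$ are compatible with the conservation laws? Which of them can arise from a many-body Hamiltonian?

Section~2 answers the first question completely. The equations of Ref.~\cite{sf} conserve energy only in a special case, which does not include the function $\sss$ proposed there. Section~3 treats the sixth sound in the consistent models without expanding in the flow velocity. Section~4 addresses the second question by two inequalities for the heat current that remain valid in the presence of long-range order.

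\subsection{Two-fluid model}

We denote the atomic mass by $m$, the number density by $n=\rho/m$, and the entropy and chemical potential per particle by $s$ and $\mu$. The indices n and s label the normal and superfluid parts. We set
\begin{equation}
{\bf j}=\rho_{\rm n}\un+\rho_{\rm s}\us\,,\qquad
{\bf w}=\un-\us\,,\qquad
{\bf g}=-\frac{\rho_{\rm s}}{m}\,{\bf w}\,.
\end{equation}
Thus ${\bf g}$ is the particle current in the frame of the normal fluid. Landau's momentum flux is
$\Pi_{ik}=P\delta_{ik}+\rho_{\rm n}u_{{\rm n}i}u_{{\rm n}k}+\rho_{\rm s}u_{{\rm s}i}u_{{\rm s}k}$.

We need two standard facts \cite{la,pu}. First, the energy density of a Galilean invariant superfluid obeys
\begin{equation}\label{dE}
dE=T\,d(ns)+\mu_0\,dn+\un\cdot d{\bf j}+m\,{\bf g}\cdot d\us\,,
\end{equation}
where $\mu_0=\mu+m u_{\rm s}^2/2-m\,\un\cdot\us$. Second, Landau's equations imply $\partial_tE+\nabla\cdot{\bf F}_0=0$, with a flux that reduces to ${\bf F}_0=\mu_0\,{\bf g}$ for $\un=0$.

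\subsection{Superfluid entropy}

Ref.~\cite{sf} adds $\sss{\bf g}$ to the entropy current. In the equation for $\us$ it replaces $\mu$ by $\mu-\mus$, where
\begin{equation}\label{sfmu}
\mus(T,P,w^2)=-\int_{T_\lambda(P)}^{T}dT'\,\sss(T',P,w^2)\,.
\end{equation}
The proposed $\sss$ is a function of $T/T_\lambda(P)$ and reaches almost 2\% of $s$.

The generally accepted value is $\sss=0$. It follows from the microscopic treatment of Hohenberg and Martin \cite{hm} and from equilibrium partition functions \cite{bh}; see also the second-law analysis of Ref.~\cite{ba}. These derivations start from a local description in terms of the condensate phase. They do not provide bounds for a given Hamiltonian.

There are also general results on equilibrium energy currents. Kapustin and Spodyneiko \cite{ks} showed that the current vanishes in infinite quasi-one-dimensional systems, assuming that correlations decay and that no phase transition intervenes. Doyon and Durnin \cite{dd} treat any dimension, assuming integrable correlations and a family of states connected to infinite temperature. Kobayashi and Watanabe \cite{kw} bound the current in a finite ring by a correlation function across the ring.

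A bulk superfluid lies below a phase transition, and its phase correlations are not integrable. Moreover, $\sss$ is a ratio of heat current to particle current. A useful bound must make the first small in a state where the second is not. Section~4 supplies such a bound.

\section{General two-fluid model}

We first write down the most general modification of Landau's equations without dissipation, and then impose the energy law.

\subsection{Energy balance}

We keep Galilean invariance, isotropy (including reflections), eq.~(\ref{dE}) and ${\rm curl}\,\us=0$. The currents may be arbitrary smooth functions of the local state, subject to these requirements. The equations of motion are then
\begin{align}
\partial_t\rho+\nabla\cdot{\bf j}&=0\,,\label{m1}\\
\partial_t(ns)+\nabla\cdot(ns\,\un+\sss\,{\bf g})&=0\,,\label{m2}\\
\partial_t j_i+\partial_k(\Pi_{ik}+\pi_{ik})&=0\,,\label{m3}\\
m\,\partial_t\us+\nabla(\mu+m u_{\rm s}^2/2-\mus)&=0\,,\label{m4}
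\end{align}
with $\pi_{ik}=\pi_0\delta_{ik}+\pi_1w_iw_k$. The four functions $\sss$, $\mus$, $\pi_0$ and $\pi_1$ of $T$, $P$ and $w^2$ are so far unrelated. We consider a domain of states in which $\rho_{\rm s}>0$ and the states of given $T$ form a connected set. The model of Ref.~\cite{sf} is the case $\pi_{ik}=0$ with (\ref{sfmu}).

We insert (\ref{m1})--(\ref{m4}) into (\ref{dE}). Landau's terms combine to a divergence, which leaves
\begin{equation}\label{loc}
\partial_tE+\nabla\cdot{\bf F}_0=-T\,\nabla\cdot(\sss{\bf g})-u_{{\rm n}i}\,\partial_k\pi_{ik}+{\bf g}\cdot\nabla\mus\,.
\end{equation}
In a periodic box the total energy changes at the rate
\begin{equation}\label{rate}
\dot E_{\rm tot}=\int d^3r\,\Big[\,{\bf g}\cdot(\sss\nabla T+\nabla\mus)+\pi_{ik}\,\partial_ku_{{\rm n}i}\Big]\,.
\end{equation}

\subsection{Solution of the energy condition}

We require only that no smooth initial state creates energy, $\dot E_{\rm tot}\le0$. Replacing every field component $X({\bf r})$ by $X(-{\bf r})$ preserves ${\rm curl}\,\us=0$ and reverses the sign of (\ref{rate}). Hence (\ref{rate}) must vanish for all fields.

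Next we add the same gradient $\nabla\varphi$ to $\un$ and $\us$. This leaves $T$, $P$ and ${\bf w}$ unchanged, so $\int d^3r\,\pi_{ik}\partial_i\partial_k\varphi=0$ for every $\varphi$. Therefore $\partial_i\partial_k\pi_{ik}=0$ for all fields $U=(T,P,{\bf w})$. At a point where the first derivatives of $U$ vanish, this reads
\[
\frac{\partial\pi_{ik}}{\partial U_a}\,\partial_i\partial_kU_a=0\,.
\]
The second derivatives are arbitrary and $\pi_{ik}$ is symmetric. Thus $\pi_{ik}$ is constant and drops out of the equations.

Now we take $\us=0$ and let $U$ depend on $x_1$ only. A periodic field is then a closed curve in the five-dimensional space of the $U$, and (\ref{rate}) gives
\begin{equation}
\oint g_1\,\omega=0\,,\qquad \omega=\sss\,dT+d\mus\,,
\end{equation}
for every such curve. By Stokes' theorem, $dg_1\wedge\omega+g_1\,d\omega=0$.

We evaluate this identity at ${\bf w}=(0,w,0)$. There $g_1=0$, $dg_1=-(\rho_{\rm s}/m)\,dw_1$ and
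\begin{equation}
\omega=\Big(\sss+\frac{\partial\mus}{\partial T}\Big)dT
+\frac{\partial\mus}{\partial P}\,dP
+2w\,\frac{\partial\mus}{\partial w^2}\,dw_2\,.
\end{equation}
The condition $dw_1\wedge\omega=0$ forces all three coefficients to vanish. Since every value of $(T,P,w^2)$ occurs in this way,
\begin{equation}\label{class}
\pi_{ik}={\rm const.}\,,\qquad \mus=\mus(T)\,,\qquad \sss=-\frac{d\mus}{dT}\,.
\end{equation}

Conversely, (\ref{class}) turns the right-hand side of (\ref{loc}) into $-\nabla\cdot(T\sss{\bf g})$. Energy is then conserved locally, with the flux
\begin{equation}\label{flux}
{\bf F}={\bf F}_0+T\sss\,{\bf g}\,.
\end{equation}

\subsection{Summary}

{\em Eqs.~(\ref{m1})--(\ref{m4}) are compatible with the energy law if and only if (\ref{class}) holds.} The superfluid entropy can depend neither on the pressure nor on the flow velocity. We add three remarks.
\begin{enumerate}
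\item
The equations of Ref.~\cite{sf} give
\[
\dot E_{\rm tot}=\int d^3r\;{\bf g}\cdot\Big(\frac{\partial\mus}{\partial P}\,\nabla P+\frac{\partial\mus}{\partial w^2}\,\nabla w^2\Big)\,.
\]
The quantity $v_{\rm s}=\partial\mus/\partial P$, which appears there in the fountain pressure and the sound velocities, must be zero.

\item
The function (\ref{sfmu}) vanishes on the $\lambda$-line. If it depends on $T$ alone, it vanishes at all temperatures reached by this line. Within the model of Ref.~\cite{sf}, energy conservation thus gives $\sss=0$ between about $1.76\,$K and $2.17\,$K.

\item
The pressure independence can be checked without (\ref{dE}). Consider a slow stationary superflow around a closed superleak. Heat baths and a static potential can lead it through a cycle in the $T$-$P$ plane. Each atom takes up the heat $\oint T\,d\sss$, while no work is done. This integral vanishes for all cycles only if $\partial\sss/\partial P=0$.
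\end{enumerate}

\section{Sound modes}

\subsection{Clamped helium}

In a superleak the condition $\un=0$ replaces (\ref{m3}). For flow along a thin ring with coordinate $x$, the remaining equations are
\begin{equation}\label{cl}
\begin{gathered}
\partial_t(ns)+\partial_x(\sss g)=0\,,\qquad
\partial_tn+\partial_xg=0\,,\\
\partial_t(mu_{\rm s})+\partial_x(\mu_0-\mus)=0\,.
\end{gathered}
\end{equation}
By (\ref{dE}), the variables $y=(T,\mu_0,g)$ are the derivatives of $E$ with respect to $(ns,n,mu_{\rm s})$. We call a state stable if the corresponding Hessian of $E$ is positive definite. Its inverse ${\sf C}=\partial(ns,n,mu_{\rm s})/\partial y$ is then symmetric and positive definite as well.

With (\ref{class}) and $\sss'=d\sss/dT$, eqs.~(\ref{cl}) become
\begin{equation}
{\sf C}\,\partial_ty+{\sf D}\,\partial_xy=0\,,\qquad
{\sf D}=\begin{pmatrix} g\sss'&0&\sss\\ 0&0&1\\ \sss&1&0\end{pmatrix}.
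\end{equation}
This is the symmetric form known from the general theory of conservation laws \cite{go}. The sound velocities solve $\det({\sf D}-c\,{\sf C})=0$ and are real.

\subsection{Velocity of the sixth sound}

The quadratic form of ${\sf D}$ is
\begin{equation}
g\sss'\,(\Delta T)^2+2\,\Delta g\,(\Delta\mu_0+\sss\Delta T)\,.
\end{equation}
By Sylvester's law of inertia, the largest velocity is positive and the smallest is negative. These are the two branches of the fourth sound. The middle velocity $c_6$ has the sign of $g\sss'$ and vanishes together with it.

By the min-max principle, $c_6$ lies between the extreme values of the quotient $\Delta y^{\sf T}{\sf D}\Delta y/\Delta y^{\sf T}{\sf C}\Delta y$ on any plane through the origin. On the plane $\Delta g=0$ these values are $0$ and $g\sss'/C_*$, where
\[
C_*={\sf C}_{11}-\frac{{\sf C}_{12}^2}{{\sf C}_{22}}
=n\Big(\frac{\partial s}{\partial T}\Big)_{n,g}=\frac{n\,c_V}{T}\,.
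\]
Here $c_V$ is the specific heat per particle at fixed density and current. Therefore
\begin{equation}\label{c6}
c_6=\theta\,u_{\rm s}\,\frac{\rho_{\rm s}}{\rho}\,\frac{T}{c_V}\,\frac{d\sss}{dT}
\qquad\mbox{with}\quad 0<\theta\le1\,.
\end{equation}

This holds in every stable state, to all orders in $u_{\rm s}$ and $\sss$. {\em In the presence of a persistent current, the sixth sound propagates if and only if $d\sss/dT\ne0$.}

For small $u_{\rm s}$, perturbation theory about the null vector $(1,-\sss,0)$ gives $c_6\approx g\sss'/({\sf C}_{11}-2\sss{\sf C}_{12}+\sss^2{\sf C}_{22})$. This agrees with eq.~(62) of Ref.~\cite{sf} for $\sss=\sss(T)$.

\section{Microscopic bounds for the superfluid entropy}

\subsection{Introduction}

Consider a stationary flow with $\un=0$ and uniform $T$ and $\mu_0$. Let $J_E$ and $J_N$ be the energy and particle currents through a cross section. Eq.~(\ref{flux}) gives
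\begin{equation}\label{ratio}
\sss=\frac{J_Q}{T J_N}\,,\qquad J_Q=J_E-\mu_0J_N\,.
\end{equation}
Since $\sss$ does not depend on the flow velocity, it may be evaluated for an arbitrarily weak flow. Such flows exist in true equilibrium, for example in a slowly rotating ring.

In an open channel, stationarity alone gives $J_Q=0$. A particle current must then be fed in by symmetry-breaking fields at the ends. These fields prescribe the frequency of the condensate phase, which is just what $\mus$ calls into question. We therefore consider a closed ring, where stationarity does not exclude a circulating heat current.

We describe the liquid as a quantum lattice gas \cite{mm} with finitely many states per site, and set $\hbar=k_{\rm B}=1$ and $\beta=1/T$. The sites $p$ belong to a cubic lattice and lie in layers $x_p=1,\dots,L$, closed to a ring. We write
\begin{equation}\label{K}
K=H-\mu_0N=\sum_pk_p\,,\qquad \|k_p\|\le\kappa\,.
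\end{equation}
Each Hermitian operator $k_p$ acts within distance $r$ of $p$, measured in the maximum norm, and $L\ge8r$. The $k_p$ are otherwise arbitrary. They may contain strong interactions, the potential of a powder, and the phases due to a rotation.

\subsection{Heat current in a ring}

We cut the ring between the layers $L$ and $1$:
\begin{equation}
K=K_0+W\,,\qquad W=\sum_\alpha A_\alpha B_\alpha\,,\qquad
\bar W=\sum_\alpha\|A_\alpha\|\,\|B_\alpha\|\,.
\end{equation}
Here $K_0$ has the form (\ref{K}) and contains no term across the cut. The terms across the cut are expanded in products, with $A_\alpha$ acting in the first $2r$ layers and $B_\alpha$ in the last $2r$ layers. We define $A(t)=e^{\ri tK_0}Ae^{-\ri tK_0}$ and
\begin{equation}
\varepsilon(t)=\max_{\alpha,\alpha'}
\frac{\|[A_\alpha(t),B_{\alpha'}]\|}{\|A_\alpha\|\,\|B_{\alpha'}\|}\,.
\end{equation}
This function stays small until a signal has travelled once around the ring.

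A cross section farther than $3r$ from the cut divides $K_0$ into $K_1+K_2$, where $K_1$ commutes with the $B_\alpha$ and $K_2$ with the $A_\alpha$. The heat current through it is $J_Q=\langle\ri[K_1,K_2]\rangle$ \cite{ks}, the average being taken in the Gibbs state of $K$. From $\langle[K,K_1]\rangle=0$ we get $J_Q=-\sum_\alpha\langle\dot A_\alpha(0)B_\alpha\rangle$. Hence
\begin{equation}\label{Zt}
J_Q=\frac{Z'(0)}{\beta Z(0)}\,,\qquad
Z(t)=\Tr\exp\Big[-\beta\Big(K_0+\sum_\alpha A_\alpha(t)B_\alpha\Big)\Big]\,.
\end{equation}
Boundary conditions twisted by a time shift have been studied in Ref.~\cite{na}. Our estimate of $Z'(0)$ combines thermal analyticity with a finite signal velocity, as Hastings \cite{ha} did for fermionic two-point functions.

Let $Z_0=\Tr e^{-\beta K_0}$. The Dyson series, which converges for any $W$, reads
\begin{equation}\label{dyson}
\frac{Z(t)}{Z_0}=\sum_{\nu=0}^\infty\frac{(-1)^\nu}{\nu!}
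\sum_{\alpha_1,\dots,\alpha_\nu}\int_0^\beta d\tau_1\cdots\int_0^\beta d\tau_\nu\;f(t)\,.
\end{equation}
The function $f$ is formed as follows. The products $A_{\alpha_j}(t)B_{\alpha_j}$ are placed at the points $\tau_j$ of a circle of circumference $\beta$. Each gap of length $\Delta\tau$ is filled with $e^{-\Delta\tau K_0}$. Then $Z_0f$ is the trace of the cyclically ordered product, with larger $\tau$ to the left. We may assume that the $\tau_j$ are distinct.

We extend $f$ to complex $z=t-\ri\eta$. For this purpose we move every $A_{\alpha_j}(t)$ to the point $\tau_j+\eta$ of the circle, keep the $B_{\alpha_j}$ fixed, and again take the cyclically ordered trace. The original $f(t)$ is the limit $\eta\to0^+$. With ${\cal N}=\prod_j\|A_{\alpha_j}\|\,\|B_{\alpha_j}\|$, the extension has three properties.
\begin{enumerate}
\item
It has the period $\beta$ in $\eta$. The gaps add up to $\beta$, so H\"older's inequality for traces gives $|f|\le{\cal N}$.

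\item
As long as the cyclic order is unchanged, $f$ depends on $t$ and $\eta$ only through the operators $A_{\alpha_j}(z)$. Between the lines $\eta=\tau_k-\tau_j$ (mod $\beta$) it is therefore the restriction of an entire function.

\item
On such a line an $A$ passes a $B$. The jump of $f$ is the same trace with the product of these two operators replaced by their commutator. Simultaneous passages are carried out one after another. Each of the $\nu^2$ pairs meets once per period. By H\"older's inequality, the moduli of all jumps at a given $t$ add up to at most $\nu^2{\cal N}\varepsilon(t)$.
\end{enumerate}

The kernel
\begin{equation}
\chi(z)=\frac{(\pi/\beta)^2}{\sinh^2(\pi z/\beta)}
\end{equation}
has the same period. It decays for $|t|\to\infty$, behaves as $z^{-2}+{\cal O}(1)$ at the origin, and obeys $|\chi(t-\ri\eta)|\le\chi(t)$.

We choose an imaginary $z_0$ on none of the lines and integrate $f(z)\chi(z-z_0)$ around each of the strips that make up one period. The only residue is $f'(z_0)$. The contributions of adjacent strips cancel up to the jumps. Letting $z_0\to0$ from the side $\eta>0$, we obtain
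\begin{equation}
|f'(0)|\le\nu^2{\cal N}\,\Gamma\,,\qquad
\Gamma=\frac1{2\pi}\int_{-\infty}^\infty dt\;\varepsilon(t)\,\chi(t)\,.
\end{equation}

The series (\ref{dyson}) converges uniformly near $t=0$, also for complex $t$, and may be differentiated term by term. We use $\sum_\nu\nu^2x^\nu/\nu!=x(1+x)e^x$ with $x=\beta\bar W$, and $Z(0)\ge Z_0e^{-\beta\bar W}$. Then (\ref{Zt}) gives
\begin{equation}\label{gen}
|J_Q|\le\bar W\,(1+\beta\bar W)\,e^{2\beta\bar W}\,\Gamma\,.
\end{equation}

It remains to estimate $\Gamma$. For fixed $B$, let $C(X,t)$ be the maximum of $\|[A(t),B]\|$ over all $A$ of norm one acting on the set $X$. The Lieb--Robinson recursion \cite{lr} states that, for $t\ge0$,
\[
C(X,t)\le C(X,0)+2\sum_{p:\,X_p\cap X\ne\emptyset}\|k_p\|\int_0^{t}dt'\,C(X_p,t')\,,
\]
where $X_p$ is the support of $k_p$. Negative times are analogous.

In our case each sum has at most $(4r+1)^3$ terms. A chain of overlapping supports from $A_\alpha$ to $B_{\alpha'}$ has at least $\ell=\lfloor L/2r\rfloor-2\ge2$ members. We iterate $\ell$ times and then use $C\le2\|B\|$. With $\ell!\ge(\ell/e)^\ell$ this yields
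\begin{equation}
\varepsilon(t)\le2\min\big\{1,\,(e\Omega|t|/\ell)^\ell\big\}\,,\qquad
\Omega=2(4r+1)^3\kappa\,.
\end{equation}

We split the integral for $\Gamma$ at $|t|=t_0=\ell/(e^2\Omega)$ and use $\chi\le t^{-2}$ in the inner part:
\[
\Gamma\le\frac{2\,e^{-\ell}}{\pi(\ell-1)\,t_0}+\frac{4/\beta}{e^{2\pi t_0/\beta}-1}
\le\frac{2}{\pi t_0}\Big(e^{-\ell}+e^{-\pi t_0/\beta}\Big)\,.
\]
The last step follows from $x/(e^x-1)\le e^{-x/2}$. Since $4e^2/\pi<10$, we arrive at
\begin{equation}\label{main}
|J_Q|\le\frac{10\,\Omega}{\ell}\,\bar W\,(1+\beta\bar W)\,
\exp\Big(2\beta\bar W-\frac{\ell}{\xi}\Big)\,,\qquad
\xi=\max\Big\{1,\frac{e^2\beta\Omega}{\pi}\Big\}\,.
\end{equation}

{\em This bound holds for every Hamiltonian (\ref{K}) at every positive temperature.} The length $\xi$ is independent of the cross section and of all correlation lengths. The transverse size enters only through the coupling $\bar W$ across one cut, which may be placed at the narrowest point of the ring.

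\subsection{Entropy per transported atom}

We now show that the particle current can stay finite while (\ref{main}) tends to zero. We take hard-core bosons with annihilation operators $b_p$, and a number-conserving Hamiltonian. The ring is arbitrarily thick. It is blocked by a wall with one small opening,
\begin{equation}
W=-h\,\big(e^{\ri\Phi}\,b_1^\dagger b_2+e^{-\ri\Phi}\,b_1b_2^\dagger\big)\,,\qquad \bar W=2h\,.
\end{equation}
The sites 1 and 2 lie on the two sides of the wall. The phase $\Phi$ represents the rotation.

In the blocked ring these sites are a whole circumference apart. The quantity
\begin{equation}
\gamma=\big|\langle b_1^\dagger b_2\rangle_0\big|\le1\,,
\end{equation}
taken in the Gibbs state of $K_0$, therefore measures off-diagonal long-range order \cite{po}. By a condensate we mean that $\gamma$ stays above a positive constant as the ring is enlarged.

The particle current is the same through every cross section. At the opening it is
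\[
J_N=\langle\ri[W,b_1^\dagger b_1]\rangle=-2h\,{\rm Im}\,\big(e^{\ri\Phi}\langle b_1^\dagger b_2\rangle\big)\,.
\]
Along the path $K_0+\lambda W$, Duhamel's formula and H\"older's inequality give $|d\langle O\rangle/d\lambda|\le2\beta\|W\|\,\|O\|$. Hence $\langle b_1^\dagger b_2\rangle$ differs from $\langle b_1^\dagger b_2\rangle_0$ by at most $4\beta h$.

We choose $0<\beta h\le\gamma/8$, and $\Phi$ such that $e^{\ri\Phi}\langle b_1^\dagger b_2\rangle_0$ is imaginary. Then $|J_N|\ge h\gamma$. Also $\beta\bar W\le1/4$, so that $(1+\beta\bar W)e^{2\beta\bar W}<2.1$. Eq.~(\ref{main}) yields
\begin{equation}\label{ss}
\left|\frac{J_Q}{TJ_N}\right|\le\frac{42\,\beta\Omega}{\gamma\,\ell}\;e^{-\ell/\xi}\,.
\end{equation}

{\em In the presence of a condensate, the entropy per transported atom vanishes exponentially with the circumference.} A power-law decay of $\gamma$ would be enough. No relation between the condensate density and $\rho_{\rm s}$ has been used, so the result is unaffected by giving up their equality as in Ref.~\cite{sf}.

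The same currents $J_Q$ and $J_N$ pass through the wide part of the ring, where the hydrodynamic relation (\ref{ratio}) applies. The bulk coefficient is therefore
\begin{equation}\label{zero}
\sss(T)=0\,.
\end{equation}
This also excludes a constant $\sss$, to which the sixth sound would be insensitive.

\subsection{Persistent currents}

Eq.~(\ref{main}) refers to the Gibbs state, and it is weak for a thick ring without a constriction. We derive a second inequality that has neither restriction. Let each layer contain the same number of sites, and let $M$ be the total number of sites.

For two families of local operators we define the symmetric bilinear expression
\begin{equation}
{\cal I}[k,k']=\frac{\ri}{2}\sum_{p,q}(x_p-x_q)\,[k_q,k'_p]\,.
\end{equation}
On the ring, $x_p-x_q$ is taken the short way round. The operator $I={\cal I}[k,k]$ is the sum of the heat currents through all cross sections, so $I/M$ is the mean heat current density.

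Suppose that the operators of both families act within distance $3r$ and have norms at most $\kappa_1$ and $\kappa_2$. For fixed $p$, the contribution to ${\cal I}$ then has a norm of at most
\begin{equation}\label{norm}
\bar v\,\kappa_1\kappa_2/\kappa\,,\qquad \bar v=6r\,(12r+1)^3\kappa\,.
\end{equation}
In particular $I=\sum_pj_p$, where $j_p$ is Hermitian, acts within distance $3r$ of $p$, and obeys $\|j_p\|\le\kappa\bar v$.

We begin with an open system, in which the $x_p$ are single-valued. We couple a field $a$ to the heat current and set
\[
K_a=\sum_p(k_p-aj_p)\,,\qquad Y_a=\sum_px_p\,(k_p-aj_p)\,.
\]
Their commutator is
\begin{equation}
\ri[K_a,Y_a]=I-2a\,{\cal I}[k,j]+a^2\,{\cal I}[j,j]\,.
\end{equation}
Its average vanishes in the Gibbs state of $K_a$. By (\ref{norm}), this gives $|\langle I\rangle_a|\le3M\kappa\bar v^2|a|$ for $|a|\le1/\bar v$. The potential ${\cal F}(a)=-T\ln\Tr e^{-\beta K_a}$ has the derivative $-\langle I\rangle_a$, and so
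\begin{equation}\label{Fa}
{\cal F}(a)\ge{\cal F}(0)-\tfrac32M\kappa\bar v^2a^2\,.
\end{equation}

Now let $\sigma$ be any density matrix. We denote its heat current density and its excess free energy per site by
\begin{equation}
j_Q=\frac{\Tr\sigma I}{M}\,,\qquad
\delta=\frac{\Tr\sigma K+T\,\Tr\sigma\ln\sigma-{\cal F}(0)}{M}\ge0\,.
\end{equation}
The Gibbs variational principle for $K_a$, together with (\ref{Fa}), gives $a\,j_Q\le\delta+\frac32\kappa\bar v^2a^2$. The choice $a=j_Q/(3\kappa\bar v^2)$ is allowed because $|j_Q|\le\kappa\bar v$. It yields
\begin{equation}\label{open}
j_Q^{\,2}\le6\,\kappa\,\bar v^2\,\delta\,.
\end{equation}

A translation-invariant equilibrium state of the infinite lattice has $\delta\to0$ on large boxes. By (\ref{open}), every such state has zero heat current density. This includes states with broken symmetry, critical states and coexisting phases.

A ring is opened by dropping the $k_p$ of the $2r$ layers around a cut. This changes $K$ by at most $2r\kappa M/L$ in norm, and hence $\delta$ by at most $4r\kappa/L$. If $k^0$ denotes the remaining terms, the change in $I$ is ${\cal I}[k+k^0,k-k^0]$. By (\ref{norm}), its norm is at most $4r\kappa\bar vM/L$. Thus {\em every state on a ring of any cross section obeys}
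\begin{equation}\label{ring}
|j_Q|\le\bar v\,\sqrt{6\kappa\Big(\delta+\frac{4r\kappa}{L}\Big)}+\frac{4r\kappa\bar v}{L}\,.
\end{equation}

We describe a metastable state by a restricted ensemble, following the idea of Penrose and Lebowitz \cite{pl}. We take it to be the Gibbs state of
\begin{equation}
K'=\sum_pk'_p\,,\qquad k'_p=k_p+\lambda V_p\,,\qquad \lambda>0\,,
\end{equation}
where the projectors $V_p$ select the local fluctuations through which the state would decay. For a persistent current, $V_p$ may project on small or negative values of the Hermitian part of $\sum_qe^{-\ri mu_{\rm s}x_q}b_q$, summed over a block around $p$. We choose $r$ and $\kappa$ so that (\ref{K}) holds for both $k_p$ and $k'_p$. Metastability means that the restriction is rarely active, that is, $\epsilon_V=M^{-1}\sum_p\langle V_p\rangle$ is small.

Eq.~(\ref{ring}) applies to $I'={\cal I}[k',k']$ with $\delta=0$. The physical heat current differs from it by
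\[
I'-I=\lambda\,{\cal I}[k+k',V]=\lambda\sum_p\ri[O_p,V_p]\,,\qquad \|O_p\|\le\bar v\,.
\]
Here $O_p=\frac12\sum_q(x_p-x_q)(k_q+k'_q)$, with $q$ within distance $2r$ of $p$. The Schwarz inequality gives $|\langle[O_p,V_p]\rangle|\le2\bar v\langle V_p\rangle^{1/2}$. Averaging over $p$, we obtain
\begin{equation}\label{meta}
|j_Q|\le2\lambda\bar v\,\sqrt{\epsilon_V}
+\kappa\bar v\,\Big(\sqrt{\frac{24\,r}{L}}+\frac{4r}{L}\Big)\,.
\end{equation}

In a large ring, the heat current of a restricted ensemble is thus controlled by the probability of touching the restriction. No expansion in $u_{\rm s}$ is involved. The argument does not carry over to the particle current, because $K'$ need not conserve $N$.

\section{Concluding remarks}

Energy conservation reduces the possible modifications of Landau's equations to one function $\sss(T)$. By (\ref{c6}), the sixth sound measures the derivative of this function. Eq.~(\ref{ss}) shows that a lattice Bose liquid with a condensate has $\sss=0$. For the ring experiment proposed in Ref.~\cite{sf} we therefore predict $c_6=0$ at every stable flow velocity.

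The inequalities (\ref{main}), (\ref{ss}), (\ref{ring}) and (\ref{meta}) are exact for finite lattice systems. The step to (\ref{zero}) uses the existence of a condensate and the validity of hydrodynamics in the bulk, both of which are also assumed in Ref.~\cite{sf}. The lattice may be arbitrarily fine, but the constants depend on its spacing, and we have not proved the bounds in the continuum. Nor have we proved that $\epsilon_V$ is small in a particular model. Finally, our results concern reversible flow. They do not restrict the entropy transported by driven, dissipative currents such as those of Ref.~\cite{fa}.

\begin{thebibliography}{99}
\bibitem{la} L.~D. Landau and E.~M. Lifshitz, {\em Fluid Mechanics}, 2nd ed. (Pergamon, Oxford 1987), ch.~XVI.
\bibitem{pu} S.~J. Putterman, {\em Superfluid Hydrodynamics} (North-Holland, Amsterdam 1974).
\bibitem{gl} F.~I. Glick and J.~H. Werntz, Phys. Rev. {\bf 178} (1969) 314.
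\bibitem{si} A. Singsaas and G. Ahlers, Phys. Rev. B {\bf 29} (1984) 4951.
\bibitem{sf} R. Schaefer and T. Fliessbach, Nuovo Cimento {\bf 16\,D} (1994) 373, cond-mat/9507038; see also cond-mat/9507037.
\bibitem{sa} L. Saluto, {\em Hydrodynamics of superfluid helium with superfluid entropy}, conference abstract, Universit\`a di Palermo.
\bibitem{yu} Y. Yu and H. Luo, arXiv:2205.05226 and arXiv:2211.02236.
\bibitem{hm} P.~C. Hohenberg and P.~C. Martin, Ann. Phys. (N.Y.) {\bf 34} (1965) 291.
\bibitem{bh} S. Bhattacharyya, S. Jain, S. Minwalla and T. Sharma, arXiv:1206.6106.
\bibitem{ba} N. Banerjee, S. Dutta and A. Jain, arXiv:1612.01550.
\bibitem{ks} A. Kapustin and L. Spodyneiko, Phys. Rev. Lett. {\bf 123} (2019) 060601, arXiv:1904.05491.
\bibitem{dd} B. Doyon and J. Durnin, J. Stat. Mech. (2021) 043206, arXiv:2007.09113.
\bibitem{kw} H. Kobayashi and H. Watanabe, Phys. Rev. Lett. {\bf 129} (2022) 176601, arXiv:2112.02216.
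\bibitem{go} S.~K. Godunov, Dokl. Akad. Nauk SSSR {\bf 139} (1961) 521; K.~O. Friedrichs and P.~D. Lax, Proc. Natl. Acad. Sci. USA {\bf 68} (1971) 1686.
\bibitem{mm} T. Matsubara and H. Matsuda, Prog. Theor. Phys. {\bf 16} (1956) 569.
\bibitem{na} R. Nakai, T. Guo and S. Ryu, Phys. Rev. B {\bf 106} (2022) 155128.
\bibitem{ha} M.~B. Hastings, Phys. Rev. Lett. {\bf 93} (2004) 126402.
\bibitem{lr} E.~H. Lieb and D.~W. Robinson, Commun. Math. Phys. {\bf 28} (1972) 251; M.~B. Hastings and T. Koma, Commun. Math. Phys. {\bf 265} (2006) 781.
\bibitem{po} O. Penrose and L. Onsager, Phys. Rev. {\bf 104} (1956) 576.
\bibitem{pl} O. Penrose and J.~L. Lebowitz, J. Stat. Phys. {\bf 3} (1971) 211.
\bibitem{fa} P. Fabritius et al., {\em Irreversible entropy transport enhanced by fermionic superfluidity}, arXiv:2309.04359.
\end{thebibliography}

\end{document}
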